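# Exact statistics of stress, heat, and entropy production in a sheared multibaker chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuations of wall stress, heat and entropy production in a laminar shear flow with viscous heating are derived to all orders from a deterministic, reversible and volume-preserving multibaker dynamics. The Prandtl number, the shear and the wall temperatures are arbitrary. Every joint cumulant is proved to converge in the macroscopic limit, with an error of the order of the inverse number of cells. The generating function of the limits is found in closed form in terms of elliptic functions. Its first Taylor coefficient gives the thermodynamic entropy balance. For walls of equal temperature the generating functions of stress and entropy production are elementary.

## Introduction

Multibaker maps have long served to test how much of irreversible thermodynamics follows from deterministic chaos. They account for diffusion [1,2], for conduction in a field [3], and for thermoelectric cross effects [4]. Tél, Vollmer and Mátyás [5,6] extended them to shear flow and recovered the Navier-Stokes equation, viscous heating and the entropy balance. Their theory describes averages, and its Prandtl number is one.

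Fluctuations of the stress have been studied numerically for sheared particle systems [7]. For diffusive systems the current statistics is predicted by the additivity principle of Bodineau and Derrida [8] and by macroscopic fluctuation theory [9]. Closed forms are known for exclusion [10] and for pure heat conduction [11], and the theory of multispecies exclusion is integrable [12]. The situation is harder when one current heats the medium and thereby changes its own noise. For the closest problem of this kind, a diffusive wire with Joule heating, the statistics was computed numerically [13]. Here we solve the problem for viscous heating and prove the solution from a microscopic dynamics. To our knowledge neither step has been carried out before.

The fluid fills the gap $0<x<1$, divided into $N$ layers. The lower wall is at rest and has temperature $T_0$. The upper one has velocity $U$ and temperature $T_1$. We set $k_B=1$ and denote the viscosity and heat conductivity by $\eta$ and $\lambda$. Let $J_v$ and $J_e$ be the momentum and energy delivered to the upper wall up to time $t$. Their cumulant rates are
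$$c_{ij}=\lim_{t\to\infty}t^{-1}\langle J_v^iJ_e^j\rangle_c .$$
We show that for all $i+j\ge1$, all $U$ and all $T_0,T_1>0$,
$$(N+1)\,c_{ij}=\partial_\alpha^i\partial_\beta^jF\big|_{\alpha=\beta=0}+O(1/N),\qquad F=\lambda\, f(\omega,\rho_0,\rho_1),\tag{1}$$
where
$$\begin{aligned}\omega&=\beta(T_0-T_1)+\beta^2T_0T_1,\\ \rho_0&=\frac\eta\lambda(\alpha+\beta U)\,[T_0(\alpha+\beta U)-U],\qquad \rho_1=\frac\eta\lambda\,\alpha\,(T_1\alpha-U).\end{aligned}\tag{2}$$
The function $f$ contains no parameters. It is analytic at the origin and is given by eqs. (24)–(26).

## A multibaker map for fluctuating shear flow

Cell $m=1,\dots,N$ carries a vector $w_m=(v_m,r_m)$. Here $v_m$ is the velocity along the walls, and $r_m\in\mathbb R^k$, $k\ge1$, collects internal velocities. The energy is $e_m=|w_m|^2/2$. We write $a=1/(N+1)$. The Maxwellian with parameters $(u,T)$ is the Gaussian law of $w$ with mean $(u,0)$ and covariance $T$ times the identity.

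Two neighbours $w,\tilde w$ collide by one of the following rules, in which $v_\pm=(v\pm\tilde v)/\sqrt2$.

- *Exchange*, with weight $g>0$: $w$ and $\tilde w$ are interchanged.
- *Heat exchange*, with weight $g_h\ge0$: $r$ and $\tilde r$ are interchanged.
- *Friction*, with total weight $g_f>0$: $v_+$ is kept and $(v_-,r^*)\mapsto\pm(r^*,v_-)$, where $r^*$ is one of the $2k$ components of $r,\tilde r$. These $4k$ rules have equal weights.
- *No change*, with weight $1-g-g_h-g_f>0$.

Each rule $R$ is an orthogonal involution that conserves $v+\tilde v$ and $e+\tilde e$. Its weight is denoted by $g_R$. Conservative collisions of this general type are familiar from stochastic lattice models [14].

The collisions are driven by an area-preserving baker map of the unit square. It has one strip of width $ag_R$ for each bond $(m,m+1)$, $m=0,\dots,N$, and each rule $R$. In one step, the strip containing the phase point selects the collision, and the square is then stretched and stacked. One unit of time consists of $N+1$ steps.

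The walls are beams of free particles, in the spirit of the flux boundary conditions of [2]. Each beam is a sequence of vectors indexed by the half-integers. When a boundary bond is selected, the vector at $-1/2$ acts as cell $0$ or $N+1$, and the beam then advances by one place.

The full map is invertible and preserves volume, momentum and energy. Interchanging the two baker coordinates and reflecting both beams conjugates it to its inverse.

Initially the phase point is uniform on the square. The incoming beam particles are independent Maxwellians with parameters $(0,T_0)$ and $(U,T_1)$. The fluid has any fixed law with finite moments, independent of the rest. The successive strips are then independent, and each wall particle is used once.

Averaging over the rules gives the gains of the second cell,
$$\overline{\Delta\tilde v}=\eta\,(v-\tilde v),\qquad \overline{\Delta\tilde e}=\eta\,\frac{v^2-\tilde v^2}2+\eta_r\,\frac{|r|^2-|\tilde r|^2}2,\tag{3}$$
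with
$$\eta=g+\frac{g_f}2,\qquad \eta_r=g+g_h+\frac{g_f}{4k}.$$
For friction this follows from $e-\tilde e=v_+v_-+(|r|^2-|\tilde r|^2)/2$.

The conductivity will turn out to be $\lambda=(\eta+k\eta_r)/2$. The ratio $\eta_r/\eta$ takes every value above $1/(2k)$, so the Prandtl number $(k+1)\eta/(2\lambda)$ fills the interval $(0,2(k+1)/3)$. Every positive value thus occurs for some $k$. For $\eta_r=\eta$, the averages $\langle v_m\rangle$ and $\langle e_m\rangle$ obey exactly the momentum and energy updates of [5] without bulk thermostat, including transients.

*There are no further additive invariants.* Let a sum of two one-cell polynomials be invariant under all rules. By exchange it has the form $\Psi=b(w)+b(\tilde w)$. By friction it is symmetric under interchange of $v_-$ with any internal component. This symmetry is now used three times.

1. From $\partial_{r^1}\partial_{\tilde r^j}\Psi=0$ we get $\partial_{v_-}\partial_{\tilde r^j}\Psi=0$, that is, $\partial_v\partial_{r^j}b=0$.
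2. Hence $\partial_{v_+}\partial_{r^j}\Psi=0$, which gives $\partial_{v_+}\partial_{v_-}\Psi=0$. So $\partial_v^2b$ is a constant $c$.
3. Then $\partial_{v_-}\Psi=cv_-$, which gives $\partial_{r^j}\Psi=cr^j$.

Therefore $b$ is a combination of $1$, $v$ and $e$.

## Entropy and its generating function

The heat received by a wall is its energy gain in its own rest frame. The entropy delivered to both walls is therefore
$$\Sigma=\frac{J_e-UJ_v}{T_1}-\frac{J_e+\Delta E}{T_0},\tag{4}$$
where $\Delta E$ is the energy gained by the fluid.

Let $\mathcal T\chi$ be the one-step average of $e^{\alpha\Delta J_v+\beta\Delta J_e}\chi(w_1',\dots,w_N')$, given the present state of the fluid. After $l$ steps, $\langle e^{\alpha J_v+\beta J_e}\rangle$ is the initial average of $\mathcal T^l1$.

We rescale velocities so that $T_0=1$, and treat all quantities as formal power series in
$$\varepsilon=(\alpha,\beta,U,T_1-1).$$
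This does not restrict the driving. For a given phase point, $J_v$ is linear and $J_e$ quadratic in the initial and incoming velocities. A cumulant of order $(i,j)$ is thus a polynomial in $U,T_1$ of degree at most $i+2j$, for all $t$ and $N$. It suffices to prove (1) for each of its finitely many coefficients.

*Equilibrium.* Scalar products and norms now refer to the standard Gaussian measure on cells $0,\dots,N+1$. The letters $\psi,\chi$ denote polynomials in cells $1,\dots,N$ of degree at most $n$. Constants $C$ may depend on $n$, on the order in $\varepsilon$ and on the collision rules, but never on $N$ or $m$.

Let $K_m\psi=\sum_Rg_R\,\psi\circ R$ act on the bond $(m,m+1)$, and let $X_m$ be the exchange on that bond. The operator $G_m=1-K_m$ is symmetric and non-negative, and it preserves the Hermite degree. Put
$$|\psi|_1^2=\sum_{m=0}^N\langle\psi,G_m\psi\rangle .$$
Both $\sum_m\|G_m\psi\|^2$ and $\sum_m\|(1-X_m)\psi\|^2$ are at most $C|\psi|_1^2$.

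Let $P_m$ integrate out cell $m$, and let $Q_m=1-P_m$. A non-constant Hermite product of degree at most $n$ involves between $1$ and $n$ cells. Hence
$$\|\psi-\langle\psi\rangle\|^2\le\sum_m\|Q_m\psi\|^2\le n\,\|\psi-\langle\psi\rangle\|^2 .\tag{5}$$
Since $Q_0\psi=0$ and $\|Q_{j+1}\psi\|=\|Q_jX_j\psi\|$, the triangle and Schwarz inequalities give
$$\|Q_m\psi\|^2\le m\sum_{j<m}\|(1-X_j)\psi\|^2\le Ca^{-1}|\psi|_1^2 .\tag{6}$$
With (5) this yields
$$\|\psi-\langle\psi\rangle\|\le Ca^{-1}|\psi|_1 .\tag{7}$$
Next apply the first inequality of (6) to $Q_{m+1}\psi$, noting that $Q_{m+1}$ commutes with $X_j$ for $j<m$. Sum over $m$ and use (5) for $(1-X_j)\psi$. The result is
$$\sum_m\|Q_mQ_{m+1}\psi\|^2\le Ca^{-1}|\psi|_1^2 .\tag{8}$$

*Long times.* Write $\mathcal T=1+a\mathcal W$. At $\varepsilon=0$ one has $\langle\psi,\mathcal W_0\psi\rangle=-|\psi|_1^2$. By (7), $\mathcal W_0$ is invertible on polynomials of zero mean. On these, $\mathcal T_0$ has its spectrum inside $(-1,1)$, because the trivial rule has positive weight. Perturbation theory therefore gives a formal eigenfunction $\Psi=1+O(\varepsilon)$ of $\mathcal W$ with polynomial coefficients, and an eigenvalue $\mu=O(\varepsilon)$.

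For every series $\chi$ with polynomial coefficients, there is a scalar series $c$ such that all coefficients of
$$\xi_l=(1+a\mu)^{-l}\mathcal T^l\chi-c\Psi$$
decay exponentially in $l$. Indeed, suppose this has been arranged below some order. A coefficient of that order stays in a finite-dimensional space of polynomials, and obeys $\xi_{l+1}=\mathcal T_0\xi_l$ up to an exponentially small term. It converges exponentially to a constant, which is absorbed into $c$.

Taking $\chi=1$ shows that the rates $c_{ij}$ exist and are generated by
$$a^{-1}\ln(1+a\mu).\tag{9}$$
The term $\Delta E$ in (4) only changes $\chi$ and the initial weight. The cumulant rates of $\Sigma$ therefore follow from (9) by setting
$$\alpha=-\frac{sU}{T_1},\qquad\beta=s\Bigl(\frac1{T_1}-\frac1{T_0}\Bigr)\tag{10}$$
and differentiating with respect to $s$.

## The macroscopic limit

To find $\mu$ as $a\to0$, we conjugate $\mathcal W$ by a slowly varying symmetry of the collisions. Related transformations are used for one conserved field in [15,11]. Estimating a generator degree by degree against its Dirichlet form is a standard device for Markov processes [16].

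The notation $O(a^p)$ means that each coefficient in $\varepsilon$ is bounded by $Ca^p$. For operators the bound refers to polynomials of any fixed degree.

*Local frames.* For $\Phi=(\alpha,\beta,u,T)$ define
$$(\Gamma_\Phi\psi)(w)=e^{\alpha v+\beta e}\,\psi(z),\qquad z=\frac{w-(u,0)}{\sqrt T}.$$
Its derivatives have the form $\partial\Gamma_\Phi=\Gamma_\Phi Y$. With $z^0$ the first component of $z$,
$$Y_\alpha=u+\sqrt Tz^0,\quad Y_\beta=\tfrac12\bigl|(u,0)+\sqrt Tz\bigr|^2,\quad Y_u=-\frac{\partial_{z^0}}{\sqrt T},\quad Y_T=-\frac{z\cdot\nabla}{2T}.\tag{11}$$
In all four cases, $Y1$ and $Y^*1$ are combinations of $1$, $z^0$ and $|z|^2$.

The collisions are linear and conserve momentum and energy, so $K$ commutes with $\Gamma_\Phi\otimes\Gamma_\Phi$. For neighbouring parameters $\Phi$ and $\Phi+\delta$ this implies
$$B:=(\Gamma_\Phi\otimes\Gamma_{\Phi+\delta})^{-1}K(\Gamma_\Phi\otimes\Gamma_{\Phi+\delta})-K=(\delta\cdot\tilde Y)G-G(\delta\cdot\tilde Y)+O(\delta^2),\tag{12}$$
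where $\tilde Y$ acts on the second cell.

The number $\ell=\langle1,B1\rangle$ is the average of $e^{\delta\alpha\,\Delta\tilde v+\delta\beta\,\Delta\tilde e}-1$ over the rules and the two Maxwellians. The average of the exponent follows from (3). To leading order, half its mean square is $\langle q,Gq\rangle$ with $q=\delta\alpha\,\tilde v+\delta\beta\,\tilde e$, and this also follows from (3). One finds $\ell=\mathcal L(\Phi,\delta)+O(\delta^3)$, where
$$\mathcal L(\Phi,\Phi')=\eta\,(\alpha'+u\beta')\bigl[T(\alpha'+u\beta')-u'\bigr]+\lambda\,\beta'\,(T^2\beta'-T').\tag{13}$$

Let $\Phi(x)$ be the extremal of $\int_0^1\mathcal L\,dx$ with $\Phi(0)=(0,0,0,T_0)$ and $\Phi(1)=(\alpha,\beta,U,T_1)$. Since $\mathcal L$ is a non-degenerate quadratic form in $\Phi'$, this is a geodesic problem. For small $\varepsilon$ it has a unique short solution, analytic in $\varepsilon$ and $x$. We define
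$$F=\int_0^1\mathcal L(\Phi,\Phi')\,dx .\tag{14}$$

Now conjugate $\mathcal W$ by $\bigotimes_m\Gamma_{\Phi_m}$, with $\Phi_m=\Phi(am)$. At the walls, the boundary values of $\Phi$ reproduce exactly the incoming Maxwellians and the counting factor. As a bilinear form on functions of cells $1,\dots,N$, the conjugated operator is therefore
$$\mathcal W_0+A+V,\qquad A=\sum_{m=0}^N\ell_m=aF+O(a^2),\qquad V=\sum_{m=0}^N(B_m-\ell_m).\tag{15}$$

*The remainder.* Call an operator *small* if each of its coefficients obeys
$$|\langle\psi,V\chi\rangle|\le Ca\,\bigl(|\psi|_1\|\chi\|+\|\psi\|\,|\chi|_1\bigr).\tag{16}$$
We prove that $V$ is small. Put $\hat P_m=P_mP_{m+1}$ and $\hat Q_m=1-\hat P_m$. The following sums of two-cell operators, and their adjoints, are small.

(i) $\sum_m\hat Q_mZ_m\hat Q_m$ with $Z_m=O(a^2)$. This follows from the Schwarz inequality, (5) and (7).

(ii) $\sum_m\hat Q_mZ_mG_m$ and $\sum_m\hat Q_mZ_m(1-X_m)$ with $Z_m=O(a)$. This follows from the Schwarz inequality and (5).

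(iii) $\sum_mp_m\hat P_m$, where the two-cell polynomial $p_m$ has the form
$$p_m=G_mp_m'+Q_mQ_{m+1}p_m''+p_m''' ,$$
with $p'_m,p''_m=O(a^2)$ and with $p'''_m=O(a^3)$ of zero mean. Here the matrix element is at most
$$C\|\chi\|\sum_m\bigl(a^2\|G_m\psi\|+a^2\|Q_mQ_{m+1}\psi\|+a^3\|\hat Q_m\psi\|\bigr).$$
By (5), (7) and (8), the three sums are at most $C|\psi|_1$ times $a^{3/2}$, $a$ and $a^{3/2}$, respectively.

With $\varphi_m=B_m1-\ell_m$ and $\varphi_m^*=B_m^*1-\ell_m$ we have
$$B_m-\ell_m=\hat Q_m(B_m-\ell_m)\hat Q_m+\varphi_m\hat P_m+(\varphi_m^*\hat P_m)^* .\tag{17}$$
By (12), the first terms sum to operators of types (i) and (ii). For the second terms, split
$$\varphi_m=\varphi_m^-(z_m)+\varphi_m^+(z_{m+1})+Q_mQ_{m+1}\varphi_m ,$$
where $\varphi_m^\pm$ have zero mean, and put $h_m=\varphi_{m-1}^++\varphi_m^-$.

To first order, $\varphi_m=-G(\delta\cdot\tilde Y)1$. By (3) and (11), this is the difference of the values of a single one-cell polynomial at $z_m$ and at $z_{m+1}$. Its coefficients are $a$ times smooth functions of $x=am$. Consequently
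$$\varphi_m^\pm=O(a),\qquad \varphi_m^++\varphi_m^-,\quad h_m,\quad Q_mQ_{m+1}\varphi_m\;=\;O(a^2).\tag{18}$$
The same holds for the starred quantities, because $\varphi_m^*=G(\delta\cdot\tilde Y)^*1$ to first order.

We now use that $\Phi$ is an extremal. For $1\le m\le N$, the quadratic part of $\ell$ contributes to $\partial A/\partial\Phi_m$ the Euler-Lagrange expression times $a^2$, plus $O(a^3)$. The cubic part contributes $O(a^3)$, since its $\delta$-derivatives on the two adjacent bonds cancel at order $a^2$. Thus $\partial A/\partial\Phi_m=O(a^3)$.

On the other hand, differentiating $K+B$ produces its commutator with $Y$, so that
$$\frac{\partial A}{\partial\Phi_m}=\langle h_m^*,Y1\rangle-\langle Y^*1,h_m\rangle .$$
For $Y_u$ and $Y_T$ one has $Y1=0$. These two cases show that the components of $h_m$ along $z^0$ and $|z|^2$ are $O(a^3)$. The cases $Y_\alpha$ and $Y_\beta$ then give the same for $h_m^*$.

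Consider the finite-dimensional space of two-cell polynomials of bounded degree. There, the orthogonal complement of the sum of the ranges of $G_m$ and $Q_mQ_{m+1}$ consists of the additive invariants. We have seen that these are spanned by the constant, the momentum and the energy. Up to $O(a^3)$, the function $h_m(z_m)$ is orthogonal to them. It therefore has the form required in (iii).

Finally, insert $\hat P_m=P_{m+1}-P_{m+1}Q_m=P_m-P_mQ_{m+1}$, and put $Z_m=\varphi_m^+(z_{m+1})P_{m+1}Q_m$. The wall terms $\varphi_0^-(z_0)P_0$ and $\varphi_N^+(z_{N+1})P_{N+1}$ have vanishing matrix elements. What remains is
$$\begin{aligned}\sum_m\varphi_m\hat P_m={}&\sum_m(Q_mQ_{m+1}\varphi_m)\hat P_m+\sum_{m=1}^Nh_m(z_m)\hat P_m\\&+\sum_{m=1}^Nh_m(z_m)P_mQ_{m+1}-\sum_m(\varphi_m^++\varphi_m^-)(z_m)P_mQ_{m+1}\\&-\sum_m\bigl[(1-X_m)Z_m+X_mZ_m(1-X_m)\bigr].\end{aligned}$$
The first line is of type (iii) and the second of type (i). The third is of type (ii), because $Z_m=\hat Q_mZ_m\hat Q_m=O(a)$. The starred sum is treated identically. This proves (16).

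*The eigenvalue.* Write the conjugated eigenfunction as $1+\psi$ with $\langle\psi\rangle=0$, and put $\mu=A+\mu'$. Then
$$\mu'=\langle1,V\psi\rangle,\qquad-\mathcal W_0\psi=V1+V\psi-\mu'-\mu'\psi .$$
We claim that every coefficient satisfies $|\psi_\nu|_1\le Ca$ and $|\mu'_\nu|\le Ca^2$.

Since $V$ vanishes at $\varepsilon=0$, the right-hand sides at order $\nu$ involve only lower coefficients of $\psi$. All degrees are bounded independently of $N$. Assume the claim for the lower orders. The first equation and (16) give $|\mu'_\nu|\le Ca^2$. Pairing the second with $\psi_\nu$, and using (16) and (7), gives $|\psi_\nu|_1^2\le Ca|\psi_\nu|_1$. This closes the induction, and
$$\mu=aF+O(a^2).\tag{19}$$
Together with (9), this proves the first relation in (1), with $F$ defined by (14). Formula (14) is what the additivity principle [8] predicts for two fields. Here it has been derived from the map.

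*Local equilibrium.* For $\alpha=\beta=0$ the extremal is the Couette profile
$$u=Ux,\qquad T=T_0+(T_1-T_0)x+\frac{\eta U^2}{2\lambda}\,x(1-x).\tag{20}$$
The bound (16) is symmetric, so the left eigenfunction $1+\psi^*$, which gives the stationary averages, also has $|\psi^*|_1=O(a)$. By (6), $Q_m\psi^*=O(a^{1/2})$. Every stationary moment of $w_m$ therefore lies within $O(a^{1/2})$ of its Maxwellian value for the profile (20) at $x=am$.

## The generating function in closed form

The four coupled equations for the extremal become tractable in the variables
$$\Omega=\begin{pmatrix}\beta+T\beta^2&-\frac12-T\beta\\-\frac12-T\beta&T\end{pmatrix},\qquad \zeta=\sqrt{\frac\eta\lambda}\begin{pmatrix}u\\ \alpha+\beta u\end{pmatrix}.$$
They are coordinates on the set $\det\Omega=-1/4$ near $\varepsilon=0$. Substitution in (13) gives
$$\mathcal L/\lambda=-\det\Omega'+y,\qquad y=\zeta'^{\mathsf T}\Omega\,\zeta' .\tag{21}$$
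Along a geodesic $\mathcal L$ is constant, so $\mathcal L/\lambda=F/\lambda=:f$. With $\Delta\zeta=\zeta(1)-\zeta(0)$, the quantities (2) are
$$\omega=-\det[\Omega(1)-\Omega(0)],\qquad\rho_j=\Delta\zeta^{\mathsf T}\Omega(j)\,\Delta\zeta .\tag{22}$$

Let $(M,M')=\frac12\operatorname{tr}(M\operatorname{adj}M')$ be the symmetric bilinear form with $(M,M)=\det M$. Varying $\zeta$ shows that $\pi=\Omega\zeta'$ is constant. Hence
$$\zeta'=-4\operatorname{adj}(\Omega)\,\pi,\qquad y=-8\,(\Omega,\pi\pi^{\mathsf T}).$$
Varying $\Omega$ at fixed determinant shows that $\Omega''+\operatorname{adj}(\zeta'\zeta'^{\mathsf T})$ is a multiple of $\Omega$. For these $2\times2$ matrices, $\operatorname{adj}(\zeta'\zeta'^{\mathsf T})=4(\pi\pi^{\mathsf T}-y\Omega)$. The multiplier is fixed by $(\Omega,\Omega'')=-\det\Omega'=f-y$, and we obtain
$$\Omega''=(6y-4f)\,\Omega-4\pi\pi^{\mathsf T}.\tag{23}$$

This is a pendulum on a hyperboloid whose constant force is a null vector, since $\operatorname{adj}(\pi\pi^{\mathsf T})\,\pi=0$. As a result, (23) gives $\zeta'''=(6y-4f)\zeta'$ and a closed equation for $y$,
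$$y''=6y^2-4fy .\tag{24}$$
Its first integral is $\kappa=y'^2+4y^2(f-y)$. Its general solution is $y=f/3+\wp(x+x_0)$, where the Weierstrass function has the invariants $4f^2/3$ and $8f^3/27-\kappa$.

Let $C(x)$ and $S(x)$ solve the Lamé equation $\phi''=(6y-4f)\phi$, with initial data $(1,0)$ and $(0,1)$ at $x=0$. A bar now denotes the integral over $[0,1]$, and $y_j,y_j'$ denote values at $x=j$.

By (23), the function $W(x)=-\det[\Omega(x)-\Omega(0)]=\frac12+2(\Omega(0),\Omega(x))$ obeys
$$W''=(6y-4f)(W-\tfrac12)+y_0,\qquad W(0)=W'(0)=0 .$$
Variation of constants gives
$$\omega=\tfrac12\,[1-C(1)]+y_0\,[S(1)\bar C-C(1)\bar S].\tag{25}$$

Similarly $\Delta\zeta=\bar C\zeta'(0)+\bar S\zeta''(0)$. From $y=\pi\cdot\zeta'$ we have $\zeta'^{\mathsf T}\Omega\zeta''=y'$. Moreover $\Omega\zeta''=-\Omega'\zeta'$, and $(\Omega,\Omega')=0$ implies $\Omega'\Omega^{-1}\Omega'=4\det(\Omega')\,\Omega$. Therefore $\zeta''^{\mathsf T}\Omega\zeta''=-4y(f-y)$, and (22) becomes
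$$\rho_0=y_0\bar C^2+2y_0'\,\bar C\bar S-4y_0(f-y_0)\,\bar S^2 .\tag{26}$$
The value $\rho_1$ is the same expression computed for the reflected solution $y(1-x)$.

Equations (24)–(26) define an analytic map $(f,y_0,y_0')\mapsto(\omega,\rho_0,\rho_1)$ that fixes the origin. Its linear part is
$$\bigl(f-y_0-\tfrac12y_0',\;\; y_0+y_0',\;\; y_0\bigr),$$
which is invertible. The first component of the inverse map is the function $f(\omega,\rho_0,\rho_1)$. This completes the proof of (1).

*Evaluation of the integrals.* If $y$ has no zero on $[0,1]$, then $S=y_0\,y\int_0^xy^{-2}$ and $C=(y-y_0'S)/y_0$. Put $I=\int_0^1y^{-2}dx$. The identity $(y'/y)'=2y-\kappa/y^2$ and an integration by parts give
$$\kappa I=2\bar y-\frac{y_1'}{y_1}+\frac{y_0'}{y_0},\qquad \bar S=\frac{y_0}4\Bigl(\kappa I^2+2I\,\frac{y_1'}{y_1}+\frac1{y_1^2}-\frac1{y_0^2}\Bigr).$$
Equations (25) and (26) then read
$$\omega=\frac{\kappa\,y_0y_1I^2}4-\frac{(y_1-y_0)^2}{4y_0y_1},\qquad\rho_0=\frac{\bar y^{\,2}-\kappa\bar S^2}{y_0}.\tag{27}$$
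Here $\bar y-f/3$ is a difference of two values of the Weierstrass zeta function, so no quadrature remains for $\kappa\neq0$. For $\kappa=0$ the solution $y$ is elementary.

*Comparison with known limits.* For $U=\alpha=0$ one has $y=0$ and $f=\arcsin^2\!\sqrt\omega$. This is the known formula for pure heat conduction [11].

In general, with $\rho=(\rho_0+\rho_1)/2$, inversion to second order gives
$$f=\omega+\rho+\frac{\omega^2}3+\frac{2\omega\rho}3+\frac{\rho^2}{12}+\frac{(\rho_0-\rho_1)^2}{80}+\dots\tag{28}$$
The part of $F$ quadratic in $\alpha,\beta$ is then $\int_0^1[\eta T(\alpha+\beta u)^2+\lambda T^2\beta^2]\,dx$, evaluated on the profile (20). This is the Landau-Lifshitz noise at the viscously heated temperature.

*Entropy production.* The substitution (10) turns (2) into
$$\omega=s(1+s)\frac{(T_0-T_1)^2}{T_0T_1},\qquad\rho_j=s(1+s)\frac{\eta U^2}{\lambda T_j}.\tag{29}$$
The Gallavotti-Cohen symmetry $s\to-1-s$ [17] is manifest. The first cumulant is
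$$\partial_sF\big|_{s=0}=\lambda\frac{(T_0-T_1)^2}{T_0T_1}+\frac{\eta U^2}2\Bigl(\frac1{T_0}+\frac1{T_1}\Bigr)=\int_0^1\Bigl[\lambda\frac{T'^2}{T^2}+\eta\frac{u'^2}T\Bigr]dx .\tag{30}$$
The last equality holds because, on the profile (20), the integrand is the derivative of the entropy current $-\lambda T'/T$. Equation (30) is the stationary entropy balance of [5,6], now for independent $\eta$ and $\lambda$.

*Equal wall temperatures.* Let $T_0=T_1=T$ and $\beta=0$, so that $\omega=0$ and $\rho_0=\rho_1$. The solution $y=f/\cos^2[\sqrt f\,(x-\frac12)]$ of (24) has $\kappa=0$ and $\bar y=2\sqrt f\tan(\sqrt f/2)$. By (27) it gives $\omega=0$ and $\rho_0=\rho_1=4\sin^2(\sqrt f/2)$. The generating functions of the stress and of the entropy production are therefore
$$F(\alpha)=4\lambda\arcsin^2\sqrt{\frac{\eta\,\alpha(T\alpha-U)}{4\lambda}},\qquad F_\Sigma(s)=4\lambda\arcsin^2\sqrt{\frac{\mathrm{Br}\;s(1+s)}4},\tag{31}$$
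where $\mathrm{Br}=\eta U^2/(\lambda T)$ is the Brinkman number. The first three limits of $(N+1)c_{i0}$ are
$$-\eta U,\qquad 2\eta T+\frac{\eta^2U^2}{6\lambda},\qquad-\frac{\eta^2TU}\lambda-\frac{\eta^3U^3}{15\lambda^2}.$$
The ratio of the variance of $\Sigma$ to its mean tends to $2+\mathrm{Br}/6$.

## Conclusion

A reversible, volume-preserving multibaker dynamics determines all long-time cumulants of stress, heat and entropy production in a wall-driven shear flow. In the macroscopic limit the collision rules enter only through $\eta$ and $\lambda$. The counting fields and the wall data enter only through the three combinations (2). Since $F$ is homogeneous of degree one in $(\eta,\lambda)$, the result for a gap of width $L$ is $F/L$ per unit time and wall area, evaluated with the physical transport coefficients.

Viscous heating is what makes the stress non-Gaussian. A fluctuation of the stress heats the fluid, and the hotter fluid is noisier. For $\lambda\to\infty$ the heat is removed at once, and (31) reduces to the Gaussian form $\eta\alpha(T\alpha-U)$. At finite $\lambda$, even a fluid at rest has a fourth stress cumulant, equal to $2\eta^2T^2/\lambda$.

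The convergence in (1) is proved cumulant by cumulant, with constants that depend on the order. We do not claim a large-deviation principle for the far tails. As in [5], the transport coefficients are independent of temperature, and the fields vary only across the gap.
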